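\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}

\begin{document}

\title{Counting Empty Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ points in general position in the plane, a $k$-hole is a convex polygon spanned by $k$ of them with no other point inside. Counting holes and finding an optimal one are classical problems in computational geometry. The standard algorithms, which are over thirty years old, take cubic time in the worst case.

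We solve these problems in nearly quadratic time. The $k$-holes can be counted with $O(kn^2\log^2 n)$ operations, and a hole of maximum area can be found in $O(n^2\log^4 n)$ time. The method carries the corner tree technique of Even-Zohar and Leng from permutations to point sets. We also reduce 3SUM to counting holes, so any smaller exponent would carry over to that problem.

For convex $k$-gons that need not be empty, we lower the counting time from $O(n^3)$ to $O(n^{\omega+\varepsilon})$ for every fixed $k$, where $\omega$ is the exponent of matrix multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of what is known about finite sets in the plane concerns the small configurations that they contain. The most studied of these are convex polygons, which play the part that monotone subsequences play in permutations.

Let $P$ be a set of $n$ points in the plane, no three on a line. For $k\ge 3$, a \emph{$k$-gon} of $P$ is a set of $k$ of its points in convex position. It is a \emph{$k$-hole} if its convex hull contains no other point of $P$. We write $g_k(P)$ for the number of $k$-gons and $h_k(P)$ for the number of $k$-holes. For example, a triangle with one point inside has $g_3=4$, $h_3=3$ and $g_4=0$. If $P$ is in convex position then $g_k=h_k=\binom nk$.

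\medskip
These numbers have a long history. Erd\H{o}s and Szekeres proved that $g_k(P)>0$ once $n$ is large enough~\cite{ES35}. The same holds for $h_6$~\cite{Nic07,Ger08}, but fails for $h_7$~\cite{Hor83}. The hole counts have been estimated for random sets~\cite{BF87}, and they satisfy surprising linear identities~\cite{PRS06}. Algorithms for holes have also served this theory, through computer searches for extremal examples~\cite{Ove03}.

The algorithmic study began with the dynamic program of Chv\'atal and Klincsek for convex subsets~\cite{CK80}. Avis and Rappaport used it to find a hole with the most vertices in $O(n^3)$ time~\cite{AR85}, and Edelsbrunner and Guibas reduced the space~\cite{EG89}. Dobkin, Edelsbrunner and Overmars brought the time down to $O(h_3(P))$~\cite{DEO90}. This is quadratic for uniformly random points in a square, but still cubic in the worst case. Eppstein, Overmars, Rote and Woeginger found $k$-gons and $k$-holes of optimal area or perimeter in $O(kn^3)$ time~\cite{EORW92}.

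Counting followed a similar course. The time for computing $g_k$ went from $O(n^{k-2})$~\cite{RWZW91} to $O(n^{\lceil k/2\rceil})$~\cite{RW92}, and then to $O(kn^3)$ in the work of Mitchell, Rote, Sundaram and Woeginger, which also treats holes~\cite{MRSW95}. Bae computes $h_k$ with $O(k\,h_3(P))$ operations~\cite{Bae22}.

All these algorithms for holes spend at least one step on every empty triangle. This leaves a basic question: is cubic time needed to count holes, or to optimize over them? Triangles themselves can be counted faster, using the compact representation of visibility graphs in~\cite{AAAS94}. For general $k$ we know of no published subcubic bound.

\medskip
Our answer comes from a different subject. Even-Zohar and Leng count patterns in a permutation in nearly linear time by means of \emph{corner trees}~\cite{EL21}. In a corner tree, each point is only required to lie in a given quadrant of its parent. The count can therefore be passed along the tree as one number per point, and all the pairs of points are handled in a single sweep with a sum tree.

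A hole does not look like such a structure. Convexity is a condition on three consecutive vertices, and emptiness involves all the other points. In Section~\ref{chains} we show that both conditions do become corner relations, once the leftmost vertex is fixed and the remaining points are replaced by $O(n\log n)$ suitable states. This gives our main result.

\begin{theorem}\label{main}
Let the points of $P$ have weights $w(p)$ in a commutative semiring. The sum
$$ \sum_{Q\text{ a hole of }P}\ \prod_{p\in Q}w(p) $$
can be computed with $O(n^2\log^2 n)$ operations and $O(n\log n)$ space.
\end{theorem}

In Section~\ref{holes} we specialize the weights.

\begin{corollary}\label{count}
For every $k$, the numbers $h_3(P),\dots,h_k(P)$ can be computed with $O(kn^2\log^2 n)$ operations, on counters of $O(k\log n)$ bits. A hole with the most vertices can be found in $O(n^2\log^2 n)$ time.
\end{corollary}

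Area and perimeter are not determined by weights on vertices, but they can be handled in the same framework at the cost of two more logarithms.

\begin{theorem}\label{area}
A hole of maximum area, or of maximum perimeter, can be found in $O(n^2\log^4 n)$ time. For every $k$, a $k$-hole of minimum or maximum area or perimeter, if one exists, can be found in $O(kn^2\log^4 n)$ time.
\end{theorem}

The exponent 2 is tied to a well-known barrier. The 3SUM problem asks whether $a+c=b$ has a solution in three given sets of $m$ integers~\cite{GO95}. Its exponent was brought below 2 only very recently~\cite{AV26}.

\begin{proposition}\label{sum}
3SUM reduces in linear time to computing $h_3$ for two sets of $O(m)$ points in general position.
\end{proposition}

\medskip
In Section~\ref{gons} we drop the emptiness condition. The corner structure is then lost, and we save time by sharing work between different leftmost vertices instead. Let $\omega$ be the exponent of matrix multiplication in characteristic zero. One has $\omega<2.372$~\cite{ADV25}, and a recent preprint gives $\omega\le 9/4$~\cite{Ope26}.

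\begin{theorem}\label{omega}
For every fixed $k$ and $\varepsilon>0$, the number $g_k(P)$ can be computed in $O(n^{\omega+\varepsilon})$ time.
\end{theorem}

The same argument applies to optimization, with the $(\min,+)$ matrix product in place of the usual one.

\begin{theorem}\label{island}
Suppose that the $(\min,+)$ product of $m\times m$ matrices over $\mathbb R\cup\{\infty\}$ can be computed in $O(m^{\tau})$ time, where $\tau>2$. Given real weights on $P$, the largest total weight of the points in a convex region can be computed in $O(n^{\tau})$ time.
\end{theorem}

Following the breakthrough in~\cite{AV26}, one may take $\tau=2.9997$~\cite{CIMY26}. Theorem~\ref{island} covers the discrepancy of a red and blue point set with respect to convex regions. It also covers the largest number of red points in a convex region with no blue point, for which the earlier bounds are $O(n^3\log n)$~\cite{Fis97} and $O(n^3)$~\cite{BDL11}.

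Section~\ref{discuss} collects the questions that remain.

\begin{remark*}
All our algorithms are deterministic. We use the real RAM, with square roots in the case of perimeter, and count a semiring operation as one step. After a rotation, the points have distinct $x$-coordinates. Logarithms are binary.
\end{remark*}

\section{Chains}\label{chains}

We first recall the usual reduction of holes to paths in a visibility graph~\cite{AR85,DEO90}, in a convenient system of coordinates.

\begin{definition*}
A \emph{terrain} is a sequence of points $q_1,\dots,q_N$ with increasing first coordinates, no three on a line. We refer to the points by their indices, and write $s(a,b)$ for the slope of the segment $q_aq_b$. We write $a\sim b$ if $a<b$ and every point $j$ with $a<j<b$ lies below this segment.
\end{definition*}

In terms of slopes, for $a<b$,
\begin{equation}\label{record}
\begin{aligned}
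a\sim b\ &\iff\ s(a,j)<s(a,b)\ \text{ for all } a<j<b\\
&\iff\ s(j,b)>s(a,b)\ \text{ for all } a<j<b.
\end{aligned}
\end{equation}

\begin{definition*}
A \emph{chain} is a sequence $b_1\sim b_2\sim\dots\sim b_j$, where $j\ge1$, along which the slopes $s(b_i,b_{i+1})$ increase. Its \emph{weight} is the product of the weights of its points.
\end{definition*}

Fix a point $o\in P$, the \emph{anchor}, and move it to the origin. Let $p_1,\dots,p_N$ be the points of $P$ to its right, in counterclockwise order. If $p_i=(x_i,y_i)$, put $q_i=(y_i/x_i,\,1/x_i)$ and $w(i)=w(p_i)$. This map is projective, and takes segments in the right half-plane to segments. Hence the $q_i$ form a terrain.

\begin{lemma}\label{anchor}
Let $b_1<\dots<b_j$ with $j\ge2$. Then $\{o,p_{b_1},\dots,p_{b_j}\}$ is a hole if and only if $b_1,\dots,b_j$ is a chain.
\end{lemma}

\begin{proof}
Rays from $o$ become vertical rays, on which the points nearer to $o$ are higher. Thus the points of $P$ inside the triangle $op_ap_b$ are the $p_i$ for which $a<i<b$ and $q_i$ is above $q_aq_b$. In particular, this triangle is empty exactly when $a\sim b$.

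The polygon $o,p_{b_1},\dots,p_{b_j}$ is the union of the triangles $op_{b_i}p_{b_{i+1}}$, so it is empty exactly when $b_i\sim b_{i+1}$ for all $i$. Its angles at $o$, $p_{b_1}$ and $p_{b_j}$ are always convex. Its angle at another vertex $p_{b_i}$ is convex exactly when that vertex is outside the triangle $op_{b_{i-1}}p_{b_{i+1}}$. This means that $s(b_{i-1},b_i)<s(b_i,b_{i+1})$.
\end{proof}

The classical dynamic program keeps one value for every edge $b\sim c$, namely the total weight of the chains that end with it. There may be $\binom N2$ edges for each of the $n$ anchors.

Compare this with counting increasing subsequences in a permutation $\pi$, the simplest case of a corner tree~\cite{EL21}. There, too, the number of possible steps $b\to c$ is quadratic, but two things help. The next step depends only on the current point. Also, the condition for a step is that $b<c$ and $\pi(b)<\pi(c)$, a pair of comparisons between ranks. We now obtain a version of each property for chains.

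\bigskip \noindent \textbf{Gates} \medskip

Halve the interval $\{1,\dots,N\}$ recursively, down to single points. The resulting intervals are called \emph{blocks}, and the two halves $(L,R)$ of a block form a \emph{split}. Every point takes part in at most $\lceil\log N\rceil$ splits. For every $a<c$ there is exactly one split with $a\in L$ and $c\in R$. Every interval is the disjoint union of the $O(\log N)$ maximal blocks that it contains.

Given a split $(L,R)$, for $a\in L$ and $c\in R$ let
$$ \rho(a)=\max_{j\in L,\ j>a}s(a,j),\qquad \lambda(c)=\min_{j\in R,\ j<c}s(j,c). $$
An empty maximum is $-\infty$ and an empty minimum is $+\infty$. These numbers depend on the split, which will be clear from the context.

\begin{definition*}
A \emph{tangent} is a pair $(a,j)$ that attains $\rho(a)$, or a pair $(j,c)$ that attains $\lambda(c)$, in some split. The set $\Theta(b)$ of \emph{gates} of a point $b$ consists of $+\infty$ and the slopes of all tangents with an endpoint at $b$. For $b\sim c$, let $\gamma(b,c)$ be the smallest gate of $b$ that is at least $s(b,c)$.
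\end{definition*}

There are at most $N\lceil\log N\rceil$ tangents, so
\begin{equation}\label{few}
\sum_{b=1}^N|\Theta(b)|=O(N\log N).
\end{equation}
The following lemma is the key step. It says that rounding a slope up to the next gate never changes the outcome of a convexity test.

\begin{lemma}\label{gate}
If $a\sim b\sim c$, then $s(a,b)<s(b,c)$ if and only if $s(a,b)<\gamma(b,c)$.
\end{lemma}

\begin{proof}
One direction follows from $s(b,c)\le\gamma(b,c)$. Since $s(a,b)\ne s(b,c)$, it remains to assume $s(a,b)>s(b,c)$ and show that $\gamma(b,c)\le s(a,b)$.

All the points from $a$ to $c$ lie on or below the broken line $q_aq_bq_c$, because $a\sim b\sim c$. This broken line is concave. Hence these points lie on or below the whole line $q_aq_b$, and also on or below the whole line $q_bq_c$.

Take the split with $a\in L$ and $c\in R$. Suppose that $b\in L$. Every $j\in L$ with $j>a$ is between $a$ and $c$, so $s(a,j)\le s(a,b)$. Thus $(a,b)$ is a tangent, and $s(a,b)$ is a gate of $b$ that exceeds $s(b,c)$. It follows that $\gamma(b,c)\le s(a,b)$.

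Suppose that $b\in R$. Every $j\in R$ with $j<c$ is between $a$ and $c$, so $s(j,c)\ge s(b,c)$. Thus $(b,c)$ is a tangent, and $\gamma(b,c)=s(b,c)<s(a,b)$.
\end{proof}

\begin{example*}
Consider the terrain $(0,0),(1,1),(2,0)$, with top split $(\{1,2\},\{3\})$. Its only tangent is $(1,2)$, so $\Theta(2)=\{1,\infty\}$. The slope $s(2,3)=-1$ is rounded up to $\gamma(2,3)=1$. The sequence $1\sim2\sim3$ is still rejected, as $s(1,2)=1$.
\end{example*}

A \emph{state} is a pair $(c,\varphi)$ with $\varphi\in\Theta(c)$. Let $F(c,\varphi)$ be the total weight of the chains that end at $c$ and have no edge of slope $\varphi$ or more. By Lemma~\ref{gate}, the chains that can be extended by an edge $b\sim c$ are exactly those counted by $F(b,\gamma(b,c))$. Therefore
\begin{equation}\label{rec}
F(c,\varphi)=w(c)\bigl(1+E(c,\varphi)\bigr),\qquad
E(c,\varphi)=\sum_{\substack{b\sim c\\ s(b,c)<\varphi}}F\bigl(b,\gamma(b,c)\bigr).
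\end{equation}
By Lemma~\ref{anchor}, the holes with leftmost vertex $o$ have total weight
\begin{equation}\label{total}
w(o)\sum_{c=1}^N w(c)\,E(c,\infty).
\end{equation}

\bigskip \noindent \textbf{Corners} \medskip

The recurrence has few states, but its sums are still long. To evaluate them together, we replace the conditions on slopes by conditions on indices. For $-\infty\le\theta\le\infty$ define
\begin{align*}
\nxt(b,\theta)&=\min\{j>b:\ s(b,j)>\theta\},\\
\prv(c,\theta)&=\max\{j<c:\ s(j,c)<\theta\},
\end{align*}
with the values $N+1$ and $0$, respectively, if there is no such $j$. For finite $\theta$, draw the line of slope $\theta$ through the given point. These are the nearest points above that line, to the right and to the left. Given a split $(L,R)$, for $b\in L$ and $c\in R$ put
$$ \alpha(b)=\nxt(b,\rho(b)),\qquad \beta(c)=\prv(c,\lambda(c)). $$

\begin{lemma}\label{corner}
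\
\begin{enumerate}
\item[(a)] Let $b\sim c$. Then $s(b,c)>\theta$ if and only if $c\ge\nxt(b,\theta)$, and $s(b,c)<\theta$ if and only if $b\le\prv(c,\theta)$.
\item[(b)] Let $(L,R)$ be a split, $b\in L$ and $c\in R$. Then $b\sim c$ if and only if $\alpha(b)\le c$ and $b\le\beta(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s(b,c)>\theta$ then $c\ge\nxt(b,\theta)$ by definition. Conversely, if $j=\nxt(b,\theta)\le c$, then $s(b,c)\ge s(b,j)>\theta$ by~\eqref{record}. The second claim is symmetric.

(b) If $b\sim c$, then $\rho(b)<s(b,c)<\lambda(c)$ by~\eqref{record}, and part (a) gives the two inequalities.

Conversely, suppose that $c'=\alpha(b)\le c$ and $b'=\beta(c)\ge b$. By the definitions of $\rho$ and $\lambda$, we have $c'\in R$ and $b'\in L$. Every $j$ between $b$ and $c'$ has $s(b,j)\le\rho(b)<s(b,c')$, so $b\sim c'$. Likewise $b'\sim c$. We are done if $b'=b$ or $c'=c$, so assume $b<b'<c'<c$.

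Let $f(j)$ be the signed height of $q_j$ above the line $q_bq_c$. Since $q_{b'}$ is below the segment $q_bq_{c'}$, and $q_{c'}$ is below the segment $q_{b'}q_c$, there are $\mu,\nu\in(0,1)$ with
$$ f(b')<\mu f(c'),\qquad f(c')<\nu f(b'). $$
Hence $f(b')<\mu\nu f(b')$, which forces $f(b')<0$ and then $f(c')<0$. Both segments therefore lie on or below $q_bq_c$. Every point between $b$ and $c$ is strictly below one of them, so $b\sim c$.
\end{proof}

Part (b) says that $b\sim c$ exactly when the point $(b,\alpha(b))$ lies in the closed southwest corner of the point $(\beta(c),c)$.

\begin{remark*}
Part (b) is essentially known. Its last step is the order claim for terrains~\cite{BKM07}, and descriptions of this kind give compact representations of visibility graphs~\cite{AAAS94,CY25}. They suffice for counting paths in such a graph. It is Lemma~\ref{gate} that lets us restrict the count to convex paths.
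\end{remark*}

For a state $(b,\theta)$, let $\theta^-$ be the preceding gate of $b$, or $-\infty$ if there is none. Define the interval of indices
$$ J(b,\theta)=\bigl[\,\nxt(b,\theta^-),\ \nxt(b,\theta)\,\bigr). $$
For fixed $b$ these intervals, some possibly empty, partition $\{b+1,\dots,N\}$. By Lemma~\ref{corner}(a), whenever $b\sim c$,
\begin{equation}\label{interval}
\gamma(b,c)=\theta\ \iff\ \theta^-<s(b,c)\le\theta\ \iff\ c\in J(b,\theta).
\end{equation}

\begin{definition*}
Fix a split $(L,R)$. A \emph{source} is a state $(b,\theta)$ such that $b\in L$ and $J(b,\theta)$ meets $R$. Its \emph{range} is the interval $J(b,\theta)\cap R\cap[\alpha(b),N]$. A \emph{query} is a pair $(c,y)\in R\times L$ such that $y=\max L$, or $y=\prv(c,\varphi)$ for some $\varphi\in\Theta(c)$. The source \emph{matches} the query if $c$ is in its range and $b\le\min(y,\beta(c))$.
\end{definition*}

Let $E_L(c,y)$ be the sum of $F(b,\theta)$ over the sources that match $(c,y)$. By Lemma~\ref{corner}(b) and~\eqref{interval},
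$$ E_L(c,y)=\sum_{\substack{b\in L,\ b\le y\\ b\sim c}}F\bigl(b,\gamma(b,c)\bigr). $$
For fixed $c$, the left halves of the splits with $c\in R$ partition $\{1,\dots,c-1\}$. Put $y=\prv(c,\varphi)$. Lemma~\ref{corner}(a) turns the sum in~\eqref{rec} into
\begin{equation}\label{assemble}
E(c,\varphi)=\sum_{\substack{(L,R):\ c\in R\\ \min L\le y}}E_L\bigl(c,\min(y,\max L)\bigr).
\end{equation}
This sum has $O(\log N)$ terms, each of which is the answer to a query.

\begin{lemma}\label{prepare}
All the splits together have $O(N\log N)$ sources and queries. They can be listed, along with the ranges and the values of $\beta$, in $O(N\log^2N)$ time and $O(N\log N)$ space.
\end{lemma}

\begin{proof}
Fix $b$. The intervals $J(b,\theta)$ partition $\{b+1,\dots,N\}$, and so do the right halves of the splits with $b\in L$. Two partitions into $u$ and $v$ intervals have at most $u+v$ intersecting pairs. Hence $b$ gives at most $|\Theta(b)|+\lceil\log N\rceil$ sources. A point $c$ gives at most one query for each of its gates and one for each of its splits. The first claim now follows from~\eqref{few}.

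The tangent that attains $\rho(a)$ is the first edge of the upper convex hull of $\{j\in L:j\ge a\}$. One Graham scan of $L$, from right to left, finds all these edges in $O(|L|)$ time, and $R$ is treated symmetrically. We sort the gates, and also store the upper hull of every block. The hulls have total size $O(N\log N)$.

It remains to evaluate $\nxt$ and $\prv$ on $O(N\log N)$ arguments, all known in advance. The cases $\theta=\pm\infty$ are immediate. Otherwise, to find $\nxt(b,\theta)$, go through the maximal blocks of $\{b+1,\dots,N\}$ until one contains a point above the line of slope $\theta$ through $q_b$. Then descend in that block to the first such point. This tests $O(\log N)$ blocks. Each test needs only the vertex at which the hull of the block has a supporting line of slope $\theta$. If the arguments are processed in increasing order of $\theta$, this vertex moves monotonically along each hull. Keeping a pointer in every block thus costs $O(N\log N)$ moves in total. The same works for $\prv$. The sources and queries are then obtained by merging sorted lists.
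\end{proof}

\bigskip \noindent \textbf{Proof of Theorem~\ref{main}} \medskip

We answer the queries of a split by one sweep, as is done for an edge of a corner tree in~\cite{EL21}. A \emph{sum tree} on $R$ holds one value, initially zero, for each block inside $R$. To \emph{add} a value to an interval, add it to the maximal blocks of the interval. To \emph{read} a position $c$, sum over the blocks that contain $c$. This returns the sum of the values added so far to intervals that contain $c$. Both operations take $O(\log N)$ steps, and neither uses subtraction.

\begin{algorithm}[t]
\caption{Sum the chains of a terrain}\label{alg}
\begin{algorithmic}[1]
\Function{chains}{block $I$}
\If{$I=\{c\}$}
\For{$\varphi$ \textbf{in} $\Theta(c)$}
\State compute $E(c,\varphi)$ by~\eqref{assemble}
\State $F(c,\varphi)\gets w(c)\,(1+E(c,\varphi))$
\EndFor
\State \Return
\EndIf
\State $(L,R)\gets$ the split of $I$
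\State \textsc{chains}$(L)$
\State $D\gets$ a sum tree on $R$
\Comment{all answers are initially 0}
\For{$b$ \textbf{in} $L$, in increasing order}
\For{each source $(b,\theta)$}
\State $D$.add(its range, $F(b,\theta)$)
\EndFor
\For{each query $(c,y)$ with $\min(y,\beta(c))=b$}
\State $E_L(c,y)\gets D$.read($c$)
\EndFor
\EndFor
\State \textsc{chains}$(R)$
\EndFunction
\end{algorithmic}
\end{algorithm}

Run Algorithm~\ref{alg} on $\{1,\dots,N\}$. When a split is swept, the values $F(b,\theta)$ with $b\in L$ have already been computed. When a query $(c,y)$ is read, the tree holds exactly the sources with $b\le\min(y,\beta(c))$, so the answer is correct. A query that is never read has $\beta(c)<\min L$, and its answer is indeed zero. When the recursion reaches a single point $c$, all the splits with $c\in R$ have been swept, so the terms of~\eqref{assemble} are available. By induction, all the values $E$ and $F$ are correct.

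Each source, query and state costs $O(\log N)$ operations, including the sorting of queries. Initializing the sum trees costs $O(N\log N)$ in total. By~\eqref{few} and Lemma~\ref{prepare}, we obtain~\eqref{total} with $O(N\log^2N)$ operations and $O(N\log N)$ space. Every hole has exactly one leftmost vertex. Summing over the $n$ anchors, and reusing the space, proves Theorem~\ref{main}.

\section{Holes}\label{holes}

To count holes by size, apply Theorem~\ref{main} in $\mathbb Z[t]/(t^{k+1})$ with $w(p)=t$. The result is $\sum_{j\le k}h_j(P)\,t^j$. Every multiplication in the algorithm is by a weight, and so is just a shift of coefficients. Each operation therefore costs $O(k)$ integer operations. Every intermediate coefficient is a sum of polynomially many counts of sets of at most $k$ points, and has $O(k\log n)$ bits.

To find a hole with the most vertices, use the $(\max,+)$ semiring and give every point the numerical weight 1. Recording which term attains each maximum recovers the hole. This proves Corollary~\ref{count}.

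\bigskip \noindent \textbf{Area and Perimeter} \medskip

Keep the anchor at the origin. The area or perimeter of the hole that corresponds to a chain $b_1,\dots,b_j$ equals
$$ e(b_1)+d(b_1,b_2)+\dots+d(b_{j-1},b_j)+e(b_j), $$
where
\begin{align*}
e(b)&=0, & d(b,c)&=\tfrac12(x_by_c-y_bx_c) && \text{for area,}\\
e(b)&=\|p_b\|, & d(b,c)&=\|p_b-p_c\| && \text{for perimeter.}
\end{align*}
Now let $F(c,\varphi)$ be the maximum of this expression without its last term, over the same chains as before. Lemma~\ref{gate} gives
$$ F(c,\varphi)=\max\bigl(e(c),E(c,\varphi)\bigr),\qquad
E(c,\varphi)=\max_{\substack{b\sim c\\ s(b,c)<\varphi}}\Bigl(F\bigl(b,\gamma(b,c)\bigr)+d(b,c)\Bigr). $$
The best hole for this anchor has value $\max_c\,(E(c,\infty)+e(c))$. The sources, the queries and the order of the recursion are unchanged, and~\eqref{assemble} holds with a maximum in place of the sum. Only the sweep has to be replaced, since its terms now depend on $c$.

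\begin{lemma}\label{batch}
Suppose that a split has $M$ sources and queries, and that every source $(b,\theta)$ has a real value $F(b,\theta)$. In $O(M\log^3N)$ time one can find, for every query $(c,y)$, the maximum and the minimum of $F(b,\theta)+d(b,c)$ over the matching sources.
\end{lemma}

\begin{proof}
We form \emph{groups}, indexed by pairs of blocks $X\subseteq L$ and $Y\subseteq R$. A source $(b,\theta)$ joins the group $(X,Y)$ if $b\in X$ and $Y$ is a maximal block of its range. A query $(c,y)$ joins it if $c\in Y$ and $X$ is a maximal block of $\{b\in L:b\le\min(y,\beta(c))\}$. A source and a query match if and only if they share a group. Each joins $O(\log^2N)$ groups, so the nonempty groups can be formed by sorting in $O(M\log^3N)$ time. It suffices to treat a group with $m$ members in $O(m\log m)$ time.

For area, each source defines an affine function of the point $p_c$. The upper and lower envelopes of $m$ such functions are dual to a convex hull in $\mathbb R^3$, and are built in $O(m\log m)$ time~\cite{PH77}. Planar point location then evaluates them in $O(\log m)$ time per query, after $O(m\log m)$ preprocessing~\cite{Kir83}.

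For perimeter, note that a point $b$ gives at most one source in the group, since its ranges are disjoint. Queries with the same $c$ can be merged. Take $b<b'$ among the sources and $c<c'$ among the queries. Matching implies $b\sim c$ and $b'\sim c'$. Thus $q_{b'}$ is below $q_bq_c$ and $q_c$ is below $q_{b'}q_{c'}$, so these two segments cross. The segments $p_bp_c$ and $p_{b'}p_{c'}$ then cross as well. The triangle inequality at their crossing point gives
$$ d(b,c)+d(b',c')>d(b,c')+d(b',c). $$
Consequently, as $c$ increases, a maximizing $b$ cannot decrease and a minimizing $b$ cannot increase. We apply the standard search in a monotone matrix~\cite{AKM87}: solve the median query by inspection, divide the sources at its optimum, and recurse on both sides. This takes $O(m\log m)$ time.
\end{proof}

By Lemmas~\ref{prepare} and~\ref{batch}, an anchor costs $O(N\log^4N)$ time. To optimize over $k$-holes, keep separate values $F_j$ for chains of exactly $j$ points. We have $F_1(c,\varphi)=e(c)$, and $F_{j+1}$ is obtained from $F_j$ by the formula for $E$, with a maximum or a minimum as required. States that have no chain of $j$ points are omitted from the sources. After $k-2$ rounds we take the best value of $F_{k-1}(c,\infty)+e(c)$. Summing the running times over the anchors proves Theorem~\ref{area}.

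\bigskip \noindent \textbf{A Reduction from 3SUM} \medskip

Let $A,B,C$ be nonempty sets of at most $m$ integers. Add to $B$ one integer smaller than all of $A+C$ and one larger, which creates no new solution of $a+c=b$. Put
\begin{align*}
A'&=100A+\{-4,0,4\}, & B'_+&=100B+\{1,2\},\\
C'&=100C+\{-8,0,8\}, & B'_-&=100B+\{-1,2\}.
\end{align*}
Each of the two sets $P_\pm$ has three columns: the points $(0,a')$ for $a'\in A'$, the points $(1,b'/2)$ for $b'\in B'_\pm$, and the points $(2,c')$ for $c'\in C'$. The point $b'$ is above the segment from $a'$ to $c'$ exactly when $b'>a'+c'$. Equality never occurs, because $a'+c'$ is divisible by 4 and $b'$ is not.

To achieve general position, we bend the columns. Move a point of height $y$ horizontally by $-\eta y^2$ in the left column, and by $\eta y^2$ in the other two. Here $\eta>0$ is so small that every triple not contained in one column keeps its orientation. A small constant times the inverse cube of the largest $|y|$ will do.

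We claim that $h_3(P_+)-h_3(P_-)$ is twice the number of solutions. There are four kinds of triangles.

\begin{enumerate}
\item[(a)] Triangles that avoid the left column, or avoid the right one. Their emptiness depends only on orientations within two adjacent columns, which are the same in $P_+$ and $P_-$.

\item[(b)] Triangles $a'b'c'$ with a vertex in each column. Such a triangle is empty exactly when no element of $B'_\pm$ is strictly between $b'$ and $a'+c'$. Thanks to the two added integers, every pair $(a',c')$ gives exactly two empty triangles, in both sets.

\item[(c)] Triangles with vertices $a'<a''$ on the left and $c'$ on the right. The left column bulges toward $c'$. So the triangle is empty exactly when $a',a''$ are consecutive in $A'$ and the interval $(a'+c',\,a''+c')$ misses $B'_\pm$.

Replacing $100b+1$ by $100b-1$ affects only intervals with an endpoint at $100b$. A sum of elements of $A'$ and $C'$ equals $100b$ only if they are $100a$ and $100c$ with $a+c=b$. Each solution thus involves two triangles, with intervals $(100b-4,100b)$ and $(100b,100b+4)$. The first is empty in $P_+$ but not in $P_-$. The second is empty in neither, because of $100b+2$. Hence each solution contributes one to the difference.

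\item[(d)] Triangles with one vertex on the left and two on the right. The same argument, with 8 in place of 4, gives one more for each solution.
\end{enumerate}

This establishes the claim and Proposition~\ref{sum}.

\section{Faster Convex Polygons}\label{gons}

Lemma~\ref{gate} relies on emptiness, so general $k$-gons need another method. The cubic algorithm runs the same quadratic recurrence from each of $n$ starting points. Even-Zohar and Leng meet a similar repetition for the patterns that corner trees miss, and reduce it by cutting the plane into strips~\cite[Section~4]{EL21}. We cut the dual plane into triangles instead, and combine the pieces by matrix products, in the manner of nested dissection~\cite{LRT79}.

A \emph{cup} is a sequence of at least two points of $P$ along which both the $x$-coordinates and the slopes of the edges increase. A \emph{cap} is defined likewise with decreasing slopes. Give each segment $pq$ a weight $w(p,q)$ in a commutative semiring, and let the weight of a cup be the product over its edges. Denote by $U(p,q)$ the total weight of the cups from $p$ to $q$.

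\begin{proposition}\label{cups}
If $m\times m$ matrices over the semiring can be multiplied with $O(m^\tau)$ operations, where $\tau>2$, then all the values $U(p,q)$ can be computed with $O(n^\tau)$ operations.
\end{proposition}

\bigskip \noindent \textbf{Cups as Walks} \medskip

To a point $p=(x_p,y_p)$ associate the line $\ell_p$, the graph of $\theta\mapsto y_p-\theta x_p$. No two of these lines are parallel and no three are concurrent. The lines $\ell_p$ and $\ell_q$ meet at a \emph{node}, whose abscissa is the slope of $pq$. The nodes cut the lines into \emph{arcs}, which we direct from left to right.

A \emph{walk} is a sequence of at least two arcs, each starting at the node where the preceding one ends. At the node $\ell_p\cap\ell_q$ with $x_p<x_q$, it may go straight, with weight 1, or turn from $\ell_p$ to $\ell_q$, with weight $w(p,q)$. It may not turn from $\ell_q$ to $\ell_p$. The \emph{nodes of a walk} are those between its consecutive arcs.

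For $p\ne q$, cups from $p$ to $q$ correspond to walks from the first arc of $\ell_p$ to the last arc of $\ell_q$, with the same weights. Indeed, the turns of the walk are the edges of the cup, in increasing order of slope. Note also that every walk is the graph of a concave function, since each turn lowers its slope.

We use Chazelle's hierarchical cuttings. Here a triangle may be unbounded, and means an intersection of at most three half-planes.

\begin{theorem*}[Chazelle~\cite{Cha93}]
There are constants $r>1$ and $K$ such that, for any $n$ lines, a tree of triangles of depth $\lfloor\log_r n\rfloor$ with the following properties can be built in $O(n^2)$ time. The root is the plane. Every triangle above the last level is tiled by its children, of which there are at most $K$. At depth $i$ there are $O(r^{2i})$ triangles, and the interior of each meets at most $n/r^i$ of the lines.
\end{theorem*}

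\begin{proof}[Proof of Proposition~\ref{cups}]
Build this tree for the lines $\ell_p$. Translate all its triangles by $(\eta,\eta^2)$, for a symbolic infinitesimal $\eta$, so that no node is on the boundary of a triangle. Locate every node by descending the tree, and sort the nodes along every line. This takes $O(n^2\log n)$ time.

Let $\sigma$ be a triangle at depth $i$. A line with a node in $\sigma$ meets the closure of the untranslated triangle. It therefore meets the interior, passes through a corner, or contains a side. Only $O(1)$ lines are of the last two kinds, so $O(n/r^i)$ lines have a node in $\sigma$. On each of them the nodes in $\sigma$ are consecutive, by convexity. Call the arc just before these nodes an \emph{entry} of $\sigma$, and the arc just after them an \emph{exit}.

For an entry $e$ and an exit $f$, let $T_\sigma(e,f)$ be the total weight of the walks from $e$ to $f$ whose nodes are all in $\sigma$. At the root, this matrix contains all the $U(p,q)$. At a leaf it involves $O(1)$ lines and is computed directly.

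For any other $\sigma$, pad the matrices of its children with zeros, so that their rows and columns are indexed by all entries and exits of all the children. Let $M$ be their sum, a square matrix of order $O(n/r^i)$. We claim that $T_\sigma$ is a submatrix of
$$ M+M^2+\dots+M^{4K}. $$

Take a walk counted by $T_\sigma$, and divide its nodes into maximal \emph{runs} of consecutive nodes in the same child. A run, with the arcs before and after it, is a walk from an entry of that child to an exit. Conversely, a sequence of such walks, each starting with the last arc of the preceding one, joins into a walk with nodes in $\sigma$. The pieces are exactly its runs, since an exit of a child is never an entry of the same child. Thus $M^j(e,f)$ is the total weight of the walks with exactly $j$ runs.

It remains to bound $j$. The abscissas at which a concave graph lies in a given half-plane form an interval or the complement of one. Those at which it lies in a given triangle therefore form at most four intervals. Nodes of the walk in the same interval belong to the same run. So there are at most four runs in each child, and $j\le4K$, as claimed.

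Each triangle thus needs $O(1)$ matrix products. As $\tau>2$, the total cost is
$$ O(n^2\log n)+\sum_i O\bigl(r^{2i}(n/r^i)^{\tau}\bigr)=O(n^\tau). \qedhere $$
\end{proof}

\bigskip \noindent \textbf{Proofs of Theorems~\ref{omega} and~\ref{island}} \medskip

Reflecting $P$ in the $x$-axis gives the corresponding totals $U'(p,q)$ for caps. A convex polygon with leftmost vertex $p$ and rightmost vertex $q$ is the same as a cup and a cap from $p$ to $q$, not both equal to the segment $pq$. With all edge weights equal to $t$, it follows that
$$ \sum_{x_p<x_q}U(p,q)\,U'(p,q)=\binom n2t^2+\sum_{j\ge3}g_j(P)\,t^j. $$
We work in $\mathbb Q[t]/(t^{k+1})$, and multiply matrices by recursing on a fixed rational bilinear algorithm of exponent at most $\omega+\varepsilon$. The recursion has logarithmic depth, so for fixed $k$ all the numbers have $O(\log n)$ bits. Proposition~\ref{cups} now gives Theorem~\ref{omega}.

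For Theorem~\ref{island}, let $z(p)$ be the weight of $p$. For $x_p<x_q$, let $Z(p,q)$ be the total weight of the points that are strictly between $p$ and $q$ in $x$-coordinate and lie below the segment $pq$. For fixed $p$, rank the points to its right by $x$-coordinate and by slope from $p$. Then $Z(p,q)$ is a sum over the southwest corner of $q$ in the resulting permutation. One sweep with a sum tree for each $p$ yields all these values in $O(n^2\log n)$ time.

A convex region may be replaced by the convex hull of the points that it contains. Regions with at most one point are checked directly. Any other such hull, possibly a segment, is bounded by a cup and a cap from some $p$ to some $q$. Its total weight is
$$ z(p)+\sum_{uv\text{ in the cap}}\bigl(Z(u,v)+z(v)\bigr)-\sum_{uv\text{ in the cup}}Z(u,v), $$
where each edge is written from left to right. Apply Proposition~\ref{cups} in the $(\max,+)$ semiring, which is equivalent to $(\min,+)$ by a change of sign. Use edge weights $Z(u,v)+z(v)$ for caps and $-Z(u,v)$ for cups. The best of these hulls has weight $\max_{p,q}\,(z(p)+U(p,q)+U'(p,q))$, and Theorem~\ref{island} follows.

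\section{Discussion}\label{discuss}

We end with several questions that our methods leave unanswered.

\begin{enumerate}
\setlength\itemsep{0.5em}
\item
Can the logarithmic factors in Theorem~\ref{main} be removed? When $h_3(P)=O(n^2)$, the algorithms of~\cite{DEO90,Bae22} are still faster than ours by these factors.
\item
Does counting holes reduce to 3SUM? Together with Proposition~\ref{sum}, a tight reduction would show that the two problems have the same exponent.
\item
Is there a similar obstacle to finding a hole of maximum size or area? Our reduction concerns only counting.
\item
Can $g_k$ be computed in nearly quadratic time for every fixed $k$? Theorem~\ref{omega} reaches exponent 2 only if $\omega=2$.
\item
Which other configurations of $k$ points, or linear combinations of their counts, can be counted in nearly quadratic time?
\end{enumerate}

The last question is the planar analogue of describing the span of corner trees. A natural first case is that of convex polygons with a bounded number of interior points. The proof of Lemma~\ref{gate} suggests replacing tangents by lines that have only a few points of a block above them, but one would also need a substitute for Lemma~\ref{corner}.

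\end{document}
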